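\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\barW}{\overline W}
\newcommand{\thu}{\theta^{\uparrow}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact probabilities of error\\ when estimating the mean of a reflected random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
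A simulation of a stable Reflected Random Walk (RRW) over-estimates the steady-state mean with a probability that decays more slowly than exponentially in the run length $n$. Earlier work identifies the logarithm of this probability for errors of order $1$ and of order $n$. For i.i.d.\ increments satisfying the Cram\'er--Lundberg condition, we determine the probability itself, up to a factor $1+o(1)$, for errors ranging from zero to order $n$. No lattice or smoothness hypothesis is made. There are two transitions and both are resolved. At errors of order $n^{-1/3}$ a long busy cycle appears, and at errors of order $n$ it fills the whole run. We identify the shape and the random location of this cycle. For a fixed error $\eps$ the probability is asymptotic to
\[
C(\eps)\,n^{3/4}e^{-2\sqrt{K\eps n}},
\]
with explicit constants, and the Cram\'er--Lundberg condition is necessary for this. Without that condition we obtain logarithmic asymptotics on all scales.
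\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be i.i.d.\ with negative mean. The Reflected Random Walk (RRW) that they drive is
\[
W_0=0,\qquad W_k=[W_{k-1}+X_k]^+\quad\text{for }k\ge1 .
\]
It describes waiting times in the GI/G/1 queue and, for suitable increments, queue-lengths \cite{Asmussen}. Its steady-state mean $m$ is usually estimated by the simulated mean $\barW_n=n^{-1}\sum_{k=1}^nW_k$.

The errors of this estimator are asymmetric. Under-estimates are exponentially unlikely, while over-estimates are not, even for bounded increments \cite{Meyn}. Duffy and Meyn \cite{DM10} proved a Large Deviation Principle (LDP) for $\barW_n/n$, with a non-convex rate function $J$, and showed that the most likely paths consist of one concave arch. For a fixed error $\eps>0$ it is known that
\[
\log\Prob\{\barW_n>m+\eps\}\sim-2\sqrt{K\eps n}
\]
for a constant $K$. This was proved for the M/M/1 queue by Blanchet, Glynn and Meyn \cite{BGM} and for general light-tailed increments by Bazhba, Blanchet, Rhee and Zwart \cite{BBRZ}. Both papers also treat powers of $W_k$, and the second gives a sample path LDP. For a Brownian analogue, Smith \cite{Smith} derived logarithmic rates by non-rigorous methods and predicted a transition at errors of order $n^{-1/3}$. The corresponding transition for i.i.d.\ sums with Weibull-like tails goes back to Nagaev \cite{Nagaev}; see also \cite{BKLP}.

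Sharper results exist for lower deviations \cite{Meyn,Fatalov} and for the area $B$ of a single busy cycle. Duffy and Meyn \cite{DM14} found $K$ and the optimal arch in closed form. Perfilev and Wachtel \cite{PW} obtained local asymptotics for $B$ when the increments are integer-valued and aperiodic. For such walks this gives
\[
\Prob\{B>a\}\sim Ca^{-1/4}e^{-2\sqrt{Ka}},
\]
as had been found for the M/M/1 queue in \cite{GP} and conjectured more generally in \cite{KP}. The non-lattice case was left open in \cite{PW}.

\medskip

The present paper determines the probability of an over-estimate up to a factor $1+o(1)$. Theorem~\ref{thm:main} covers the central limit zone, the two scales treated in \cite{DM10} and \cite{BGM,BBRZ}, everything between them, and both transition windows. A by-product is the tail of $B$, with its constant, for all walks that satisfy the Cram\'er--Lundberg condition. Theorem~\ref{thm:paths} describes the RRW given the error, including the position of the arch, which the LDP leaves undetermined. Theorem~\ref{thm:general} shows that the Cram\'er--Lundberg condition cannot be dropped, and gives the logarithmic asymptotics without it. The following special case shows the form that the results take.

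\begin{proposition}\label{prop:MM1}
Consider the M/M/1 queue with load $\rho<1$, for which $X_1=1$ with probability $\rho/(1+\rho)$ and $X_1=-1$ otherwise. Put
\[
m=\frac{\rho}{1-\rho},\qquad v=\frac{\rho(1+6\rho+\rho^2)}{(1-\rho)^4},\qquad
K=\int_0^{\log(1/\rho)}\log\frac{1+\rho}{\rho e^\theta+e^{-\theta}}\,d\theta .
\]
Then for every $\eps>0$,
\[
\Prob\{\barW_n>m+\eps\}\sim\frac{(1-\rho)^2\rho^{m}}{2\sqrt\pi\,(1+\rho)}\,
\frac{n^{3/4}}{(K\eps)^{1/4}}\exp\Bigl(\frac{vK}{2\eps}-2\sqrt{K\eps n}\Bigr).
\]
\end{proposition}

The proofs use the time-dependent change of measure of \cite{DH,PW} and classical Fourier smoothing \cite{Breiman}. Two further observations carry the argument. First, if the longest cycle has length $\ell$, then one tilt, of size proportional to $1/\ell$, controls that cycle and all the others at once. Second, the area under the tilted walk obeys a local limit theorem at the required resolution whatever the arithmetic of the increments.

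Section~\ref{sec:exact} contains the exact asymptotics and Section~\ref{sec:paths} the most likely paths. Section~\ref{sec:general} treats general light-tailed increments. Examples, including Proposition~\ref{prop:MM1}, are in Section~\ref{sec:examples}.

\section{Exact asymptotics for the simulated mean position}\label{sec:exact}

Let $X$ be a generic increment, $\Lambda(\theta)=\log\E e^{\theta X}$ and $\thu=\sup\{\theta:\Lambda(\theta)<\infty\}$. The first assumption holds throughout.

\begin{assumption}\label{ass:light}
$\E X=-\delta\in(-\infty,0)$, $\Prob\{X>0\}>0$ and $\thu>0$.
\end{assumption}

Then $\gamma=\sup\{\theta:\Lambda(\theta)\le0\}$ is positive and finite, and $\Lambda$ is continuous on $[0,\gamma]$ and negative on $(0,\gamma)$. Define
\[
L(\theta)=\int_0^\theta\Lambda(u)\,du,\quad \Xi(\theta)=\frac{L(\theta)}\theta,\quad
K=-L(\gamma),\quad z^*=\frac K{\gamma^2},\quad \bar z=\sup_{0<\theta<\thu}\Xi'(\theta),
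\]
and
\[
J(z)=2\sqrt{Kz}\ \text{ for }0\le z\le z^*,\qquad
J(z)=\sup_{\lambda\ge\gamma}\{\lambda z-\Xi(\lambda)\}\ \text{ for }z\ge z^* .
\]
The function $\Xi(\theta)=\int_0^1\Lambda(\theta u)\,du$ is strictly convex, and $\theta^2\Xi'(\theta)=\theta\Lambda(\theta)-L(\theta)$. If $\Lambda(\theta)\to\infty$ as $\theta\uparrow\thu$, then $\bar z=\frac12\esssup X$, beyond which $\barW_n/n$ cannot go in the limit.

The second assumption is the Cram\'er--Lundberg condition. It is automatic when $\gamma<\thu$.

\begin{assumption}\label{ass:CL}
$\Lambda(\gamma)=0$ and $\mu:=\E[Xe^{\gamma X}]<\infty$.
\end{assumption}

Write $S_k=X_1+\dots+X_k$ and
\[
B_\ell=\sum_{k<\ell}S_k,\qquad \tau=\min\{k\ge1:S_k\le0\},\qquad
A_k=\sum_{i\le k}W_i,\qquad Y_k=A_k-mk .
\]
We study $\Prob\{Y_n>x\}=\Prob\{\barW_n>m+x/n\}$. The zeros of $W_0,\dots,W_n$ cut $\{0,\dots,n\}$ into \emph{cycles}, each of which begins at a zero. The last cycle is \emph{open} and the others are \emph{closed}. In terms of the increments that follow its start, a cycle of length $\ell$ has area $B_\ell$. It corresponds to the event $\{\tau=\ell\}$ if closed and to $\{\tau\ge\ell\}$ if open. Let $M_n$ be the greatest cycle length.

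All moments of $\tau$ and $B_\tau$ are finite, by \eqref{eq:basic} below. By regeneration \cite{Asmussen}, $\E Y_\tau=0$ and $\pi_k:=\Prob\{W_k=0\}\to\pi_\infty=1/\E\tau$. Put
\[
v=\frac{\E Y_\tau^2}{\E\tau}>0,\qquad \kappa=\frac{\E Y_\tau^3-3v\E[\tau Y_\tau]}{\E\tau},\qquad
x_n^*=3\Bigl(\frac{Kv^2n^2}2\Bigr)^{1/3}.
\]
Under $\Prob_\theta$ the increments are i.i.d.\ with law $e^{\theta u-\Lambda(\theta)}\Prob\{X\in du\}$, and $q_\theta=\Prob_\theta\{\tau=\infty\}$. Under Assumption~\ref{ass:CL} let
\[
D=\gamma^2\mu-2K,\qquad \beta=\frac{2K\mu}D,\qquad c_*=q_\gamma\sqrt{\frac{\delta}{4\pi K\mu}} .
\]
We shall see that $0<\beta<\delta$. With $\Phi$ the standard normal distribution function, define
\[
H(y)=\int_{-\infty}^y\Bigl[\Phi\Bigl(u\sqrt{\tfrac{\beta\delta}{\delta-\beta}}\Bigr)
+\sqrt{\tfrac\beta\delta}\,e^{-\beta u^2/2}\,\Phi\Bigl(\tfrac{-\beta u}{\sqrt{\delta-\beta}}\Bigr)\Bigr]du .
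\]
This function is positive and increasing, and $H(y)\sim y$ as $y\to\infty$.

Three approximations are needed. The first is Gaussian:
\[
G_n(x)=\Phi\Bigl(\frac{-x}{\sqrt{nv}}\Bigr)\exp\Bigl(\frac{\kappa x^3}{6v^3n^2}\Bigr).
\]
The second describes one long excursion. For $x>2^{-1/3}x_n^*$, let $s$ be the smaller positive root of the first equation in
\begin{equation}\label{eq:s}
x=nvs+\frac K{s^2},\qquad \alpha=\frac{nvs^3}{2K},\qquad y_n=\sqrt s\Bigl(n-\frac\gamma s\Bigr),
\end{equation}
and put
\[
E_n(x)=\frac{\pi_\infty c_*H(y_n)}{\sqrt{1-\alpha}}
\exp\Bigl(-(2+\alpha)\frac Ks+\frac{n\kappa s^3}6-m\gamma\Bigr).
\]
Here $x/x_n^*=(1+2\alpha)/(3(2\alpha^2)^{1/3})$, which decreases in $\alpha\in(0,1)$ and equals $1$ at $\alpha=1/4$. The third describes an excursion that fills the run. For $z=(x+nm)/n^2\in(z^*,\bar z)$, let $\lambda>\gamma$ solve $\Xi'(\lambda)=z$ and put
\[
F_n(x)=\frac{q_\lambda e^{\Lambda(\lambda)/2}}{\lambda\sqrt{2\pi n\,\Xi''(\lambda)}}\;e^{-nJ(z)}\sum_{j\ge0}\pi_je^{-j\Lambda(\lambda)} .
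\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:light} and~\ref{ass:CL}, the following hold for any sequence $x=x_n\ge0$.
\begin{enumerate}
\item If $\limsup x/x_n^*<1$, then $\Prob\{Y_n>x\}\sim G_n(x)$. This needs only Assumption~\ref{ass:light}.
\item If $x/x_n^*\to1$, then $\Prob\{Y_n>x\}\sim G_n(x)+E_n(x)$.
\item If $\liminf x/x_n^*>1$ and $x\le z^*n^2+O(n^{3/2})$, then $\Prob\{Y_n>x\}\sim E_n(x)$.
\item If $(x-z^*n^2)/n^{3/2}\to\infty$ and $\limsup x/n^2<\bar z$, then $\Prob\{Y_n>x\}\sim F_n(x)$.
\end{enumerate}
\end{theorem}

There are no gaps between the cases: every sequence with $\limsup x/n^2<\bar z$ has a subsequence that falls under one of them. On the scales studied previously the formulae simplify.

\begin{corollary}\label{cor:main}
Under Assumptions~\ref{ass:light} and~\ref{ass:CL}:
\begin{enumerate}
\item For every $\eps>0$,
\[
\Prob\{\barW_n>m+\eps\}\sim\pi_\infty c_*\Bigl(\frac K\eps\Bigr)^{1/4}n^{3/4}
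\exp\Bigl(\frac{vK}{2\eps}-m\gamma-2\sqrt{K\eps n}\Bigr).
\]
\item For fixed $z$,
\[
e^{nJ(z)}\Prob\{\barW_n>zn\}\sim
\begin{cases}
\pi_\infty c_*(K/z)^{1/4}\bigl(1-\sqrt{z/z^*}\bigr)e^{m(\sqrt{K/z}-\gamma)}\,n^{1/2},&0<z<z^*,\\
\pi_\infty c_*H(0),&z=z^*.
\end{cases}
\]
For $z^*<z<\bar z$ the left side is asymptotic to the multiple of $n^{-1/2}$ given by $F_n$.
\item As $a\to\infty$, $\ \Prob\{B_\tau>a\}\sim c_*(K/a)^{1/4}e^{-2\sqrt{Ka}}$.
\end{enumerate}
\end{corollary}

By (i) and (iii), the single big jump approximation $n\pi_\infty\Prob\{B_\tau>\eps n\}$ is wrong by the factor $\exp(vK/(2\eps)-m\gamma)$.

The proofs come at the end of this section, after estimates for one long cycle and for the remaining cycles. The positive constants $c,C$ may change from line to line. We pass freely to subsequences along which the parameters converge.

\subsection{One long cycle}

Let $\bar\theta$ be either $\gamma$ or a fixed number in $(\gamma,\thu)$. For $s>0$ and an integer $\ell$ with $s\ell\le\bar\theta$, define $\Q=\Q_{s,\ell}$ by
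\[
\frac{d\Q}{d\Prob}=e^{sB_\ell-\Gamma(s,\ell)},\qquad \Gamma(s,\ell)=\sum_{i=1}^{\ell-1}\Lambda(si).
\]
We also write $\Q$ for its expectation. Since $sB_\ell=\sum_k\theta_kX_k$ with $\theta_k=s(\ell-k)^+$, the increments remain independent and $X_k$ has its $\Prob_{\theta_k}$ law. For a level $a$ put $V=s(B_\ell-a)$. Then for every event $\cE$,
\begin{equation}\label{eq:tilt}
\Prob(\cE)=e^{\Gamma(s,\ell)-sa}\,\Q[e^{-V};\cE].
\end{equation}

As $\Lambda$ has bounded variation on $[0,\bar\theta]$, we have $\Gamma(s,\ell)=L(s\ell)/s+O(1)$. Suppose that the monotone function $\Lambda'$ is bounded on $(0,\bar\theta)$, as it is under Assumption~\ref{ass:CL}. Then the trapezoidal and rectangle rules give, for $k<\ell$,
\begin{equation}\label{eq:means}
\begin{gathered}
\Gamma(s,\ell)=\frac{L(s\ell)}s-\frac{\Lambda(s\ell)}2+O(s),\\
\Q S_k=\frac{\Lambda(s\ell)-\Lambda(\theta_k)}s+O(1),\qquad
\Q B_\ell=\ell^2\Xi'(s\ell)+O(\ell).
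\end{gathered}
\end{equation}
Comparing $s\sum_{0<i<\ell}X^2e^{siX}$ with an integral also gives, for $b\ge0$,
\begin{equation}\label{eq:lind}
s\sum_{k<\ell}\Q[X_k^2;|X_k|>b]\le C\,\E\bigl[|X|(1+e^{\bar\theta X});|X|>b\bigr]<\infty .
\end{equation}

Call $g:\R^2\to\R$ a \emph{test function} if it is Borel, continuous almost everywhere, and $(1+u^2)g(u,\xi)$ is bounded. The next lemma is a version of the smoothing argument in \cite[Chapter 10]{Breiman}.

\begin{lemma}\label{lem:smooth}
Let $b_n\to\infty$, and let $(V_n/b_n,\xi_n)$ converge in law to a normal vector with density $p$. Suppose that for each $R$ there are $c,C$ such that $|\E e^{itV_n+i\omega\xi_n}|\le Ce^{-cb_n^2t^2}$ for $|t|\le R$, $\omega\in\R$ and large $n$. Then for every test function,
\[
b_n\E g(V_n,\xi_n)\to\iint g(u,\xi)p(0,\xi)\,du\,d\xi .
\]
\end{lemma}

\begin{proof}
The kernel
\[
\phi(u)=\int_{-1}^1(1-|t|)^2e^{itu}\,dt=\frac{4(u-\sin u)}{u^3}
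\]
lies between two positive multiples of $(1+u^2)^{-1}$. The finite measure $b_n\phi(u)\Prob\{V_n\in du,\xi_n\in d\xi\}$ has Fourier transform
\[
b_n\int(1-|t-t_0|)_+^2\,\E e^{itV_n+i\omega\xi_n}\,dt
\]
at $(t_0,\omega)$. Replace $t$ by $t/b_n$. By dominated convergence the limit is $(1-|t_0|)_+^2\int\hat p(t,\omega)\,dt$, which is the transform of $\phi(u)p(0,\xi)\,du\,d\xi$. So the measures converge weakly, by L\'evy's theorem. Integrate the bounded function $g/\phi$ against them.
\end{proof}

From now on $s\ell\ge\gamma/2$. Fix $\eta\in(0,\gamma/4)$ with $\Lambda'(2\eta)<0$. The \emph{block} is the set $\cK=\{k:\eta/3\le\theta_k\le2\eta/3\}$, whose size is of order $1/s$. An event \emph{avoids the block} if it is determined by the increments $X_k$ with $k\notin\cK$. Put
\[
\Pi(t,\omega)=\prod_{k\in\cK}\bigl|\Q e^{i(t\theta_k+\omega)X_k}\bigr|.
\]

\begin{lemma}\label{lem:block}
Under Assumption~\ref{ass:light}, the following hold for small $s$.
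\begin{enumerate}
\item For each $R$ there is $c$ with $\Pi(t,\omega)\le e^{-ct^2/s}$ for $|t|\le R$ and $\omega\in\R$. There is $\eps_0>0$ with $\Pi(t,\omega)\le e^{-c(t^2+\omega^2)/s}$ for $|t|,|\omega|\le\eps_0$.
\item If $\cE$ avoids the block, then for all $a$,
\begin{align}
\Q[(1+V^2)^{-1};\cE]&\le C\sqrt s\,\Q(\cE),\label{eq:conc}\\
\Prob\{B_\ell>a,\ \cE\}&\le C\sqrt s\,e^{\Gamma(s,\ell)-sa}\,\Q(\cE),\label{eq:open}\\
\Prob\{B_\ell>a,\ \tau=\ell,\ \cE\}&\le Cs\,e^{\Gamma(s,\ell)-sa}\,\Q[1+|X_\ell|;\cE].\label{eq:closed}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Choose $b$ so that the measure
\[
\nu(dy)=\Prob\{X-X'\in dy,\ |X|\le b,\ |X'|\le b,\ |X-X'|\ge1/b\}
\]
is non-zero. For $0\le\theta\le\eta$ we have $1-|\E_\theta e^{iuX}|^2\ge c\int(1-\cos uy)\,\nu(dy)$. Hence
\[
\Pi(t,\omega)\le\exp\Bigl(-c\int\sum_{k\in\cK}\bigl[1-\cos((t\theta_k+\omega)y)\bigr]\nu(dy)\Bigr).
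\]
The $\theta_k$ form an arithmetic progression of step $s$. So for $|t|\le R$ and small $s$, the sum of the cosines is at most
\[
\Bigl|\frac{\sin(|\cK|sty/2)}{\sin(sty/2)}\Bigr|\le|\cK|\bigl(1-c\min(1,t^2)\bigr).
\]
This is the first bound. The second follows from $1-\cos u\ge u^2/4$ for $|u|\le1$, together with $s\sum_{k\in\cK}(t\theta_k+\omega)^2\ge c(t^2+\omega^2)$.

For (ii), condition on the increments outside the block. The conditional mean of $\phi(\eps_0V)$ is at most $\int_{-1}^1\Pi(\eps_0t,0)\,dt\le C\sqrt s$. This gives \eqref{eq:conc}, and \eqref{eq:open} follows by \eqref{eq:tilt}. Similarly, for any $y$, the conditional mean of $\phi(\eps_0V)\phi(\eps_0(S_{\ell-1}-y))$ is at most
\begin{equation}\label{eq:double}
\int_{-1}^1\int_{-1}^1\Pi(\eps_0t,\eps_0\omega)\,dt\,d\omega\le Cs .
\end{equation}
The event $\tau=\ell$ forces $0<S_{\ell-1}\le|X_\ell|$. Covering this range by at most $1+|X_\ell|$ unit intervals proves \eqref{eq:closed}.
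\end{proof}

Let $\hat\ell=\max\{k:\theta_k\ge\eta\}$ and $\xi=\sqrt s\,(S_{\ell-1}-\Q S_{\ell-1})$. Let $p_\theta$ be the centred normal density with covariance matrix
\[
\int_0^\theta\begin{pmatrix}u^2&u\\u&1\end{pmatrix}\Lambda''(u)\,du .
\]

\begin{lemma}\label{lem:local}
Suppose that Assumption~\ref{ass:CL} holds, $s\to0$, $s\ell\to\theta\in[\gamma,\bar\theta]$ and $s^{3/2}(a-\Q B_\ell)\to w$.
\begin{enumerate}
\item For every test function,
\[
s^{-1/2}\,\Q[g(V,\xi);\tau>\hat\ell\,]\to q_\theta\iint g(u,\xi)p_\theta(w,\xi)\,du\,d\xi .
\]
\item Outside an event of $\Q$-probability $o(\sqrt s)$,
\[
\max_{\hat\ell<k\le k'<\ell}(S_{k'}-S_k)\le s^{-1/4}
\quad\text{and}\quad
\max_{k<\ell}|sS_k-\Lambda(s\ell)+\Lambda(\theta_k)|\le s^{1/5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound \eqref{eq:lind} gives Lindeberg's condition. It also shows that the indices with $\theta_k$ near $0$ or $\theta$ contribute little to the covariances. So $(\sqrt sV+w,\xi)$ converges in law to $p_\theta$. This remains true conditionally on $\{\tau>k_0\}$ for fixed $k_0$, and $\Q\{\tau>k_0\}\to\Prob_\theta\{\tau>k_0\}$. Lemmas~\ref{lem:smooth} and~\ref{lem:block}(i) now give (i) with $k_0$ in place of $\hat\ell$ and $\Prob_\theta\{\tau>k_0\}$ in place of $q_\theta$.

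To replace $k_0$ by $\hat\ell$ we use an exponential bound, as in \cite{PW}. For $0<\eps<\eta$, the function
\[
k\mapsto\log\Q e^{-\eps S_k}=\sum_{i\le k}[\Lambda(\theta_i-\eps)-\Lambda(\theta_i)]
\]
is convex on $\{0,\dots,\hat\ell\}$ and vanishes at $0$. Its value at $\hat\ell$, multiplied by $s$, tends to $\int_{\eta-\eps}^\eta\Lambda-\int_{\theta-\eps}^\theta\Lambda$. This is negative for small $\eps$, because $\Lambda(\eta)<0\le\Lambda(\theta)$. Thus $\Q\{S_k\le0\}\le e^{-ck}$ for $k\le\hat\ell$. The event $\{k_0<\tau\le\hat\ell\}$ avoids the block, so by \eqref{eq:conc} it contributes at most $Ce^{-ck_0}$ to the limit. Let $k_0\to\infty$.

For (ii), if $k>\hat\ell$ then $\Q e^{\eta X_k}\le1$, since $\Lambda$ decreases on $[0,2\eta]$. So the first bound fails with probability at most $\ell^2\exp(-\eta s^{-1/4})$. By \eqref{eq:means}, \eqref{eq:lind} and Kolmogorov's inequality, the second fails with probability $O(s^{3/5})$.
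\end{proof}

Write $p=p_\gamma$. Integration by parts shows that its covariance matrix is $\left(\begin{smallmatrix}D&\gamma\mu\\\gamma\mu&\mu+\delta\end{smallmatrix}\right)$. So $w$ has variance $D$, and given $w$ the variable $\xi$ has mean $\gamma\mu w/D$ and variance $\delta-\beta$. In particular $0<\beta<\delta$. Define
\begin{align*}
f^{\rm c}(w;y_1,y_2)&=q_\gamma\int_{\delta y_1}^{\delta y_2}p(w,\xi)e^{\xi^2/(2\delta)}\,d\xi,\\
f^{\rm o}(w;y)&=q_\gamma\, e^{wy/\gamma-Ky^2/\gamma^2}\int_0^\infty p(w-2Ky/\gamma,\xi)\,d\xi .
\end{align*}
Completing squares, with $\beta D=2K\mu$ and $D+2K=\gamma^2\mu$, gives
\begin{equation}\label{eq:gauss}
f^{\rm c}(w;-\infty,\infty)=c_*e^{w^2/(4K)},\qquad
f^{\rm c}(0;-\infty,y)+f^{\rm o}(0;y)=c_*H'(y).
\end{equation}

Put $d(\ell)=\sqrt s\,(\ell-\gamma/s)$. Let $\psi(u)=-\Lambda(\gamma-u)$ on $[0,\gamma]$, and $\psi=0$ elsewhere. We shall use the identity
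\begin{equation}\label{eq:id}
ta+\frac Kt=sa+\frac Ks+(t-s)\Bigl(a-\frac K{s^2}\Bigr)+\frac{K(t-s)^2}{s^2t}.
\end{equation}
If $t=\gamma/\ell$ and $|d(\ell)|\le R$, then $|t-s|\le C_Rs^{3/2}$. Hence for all $a$,
\begin{equation}\label{eq:window}
\Gamma(t,\ell)-ta\le-sa-K/s+C_R\bigl(1+s^{3/2}|a-K/s^2|\bigr).
\end{equation}

\begin{proposition}\label{prop:cycle}
Suppose that Assumption~\ref{ass:CL} holds, $s\to0$ and $s^{3/2}(a-K/s^2)\to w$.
\begin{enumerate}
\item For real $y_1<y_2$,
\[
s^{-1/2}e^{sa+K/s}\,\Prob\{B_\tau>a,\ y_1\le d(\tau)\le y_2\}\to f^{\rm c}(w;y_1,y_2).
\]
\item If $h$ is an integer with $d(h)\to y\in\R$, then
\[
s^{-1/2}e^{sa+K/s}\,\Prob\{B_h>a,\ \tau\ge h\}\to f^{\rm o}(w;y).
\]
\end{enumerate}
For any $\eps>0$, the limits are unchanged if we also require $|sS_k-\psi(sk)|\le\eps$ for all $k<\tau$ in (i), or for all $k<h$ in (ii).
\end{proposition}

\begin{proof}
(i) Let $N=\lfloor\gamma/s\rfloor$, $R=|y_1|+|y_2|+1$ and $\cW=\{k:|d(k)|\le R\}$. Consider the measures $\Q_{s,N}$ and $\Q_{\gamma/\ell,\ell}$ for $\ell\in\cW$. Under each, the increments indexed by $\cW$ have tilts in $[0,C\sqrt s]$. The law of $X$ under $\Prob_\theta$ increases stochastically with $\theta$. So each of these increments can be coupled to an untilted one at $L^1$ distance at most $\Lambda'(C\sqrt s)+\delta=o(1)$. By the law of large numbers there is $\eps_s\to0$ such that
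\[
\cL=\bigl\{|S_{k'}-S_k+\delta(k'-k)|\le\eps_s/\sqrt s\ \text{ for all }k,k'\in\cW\bigr\}
\]
has probability tending to one, uniformly over these measures. This event avoids their blocks. Apply \eqref{eq:closed} and \eqref{eq:window} to each of the $O(s^{-1/2})$ values $\ell\in\cW$. As $X_\ell$ has a fixed integrable law under $\Q_{\gamma/\ell,\ell}$, the contribution of $\cL^c$ to the limit is zero.

Now work under $\Q=\Q_{s,N}$. By \eqref{eq:means},
\[
\Gamma(s,N)=-K/s+o(1),\qquad \Q S_{N-1}=O(1),\qquad s^{3/2}(a-\Q B_N)\to w .
\]
On $\cL$ we have $\sqrt sS_k=\xi-\delta d(k)+o(1)$ for $k\in\cW$, with a deterministic bound on the error. If also $y_1\le d(\tau)\le y_2$, then $S_{\tau-1}>0\ge S_\tau$ gives $d(\tau)=\xi/\delta+o(1)$. Consequently
\[
s(B_\tau-a)=V+\int_0^{\xi/\delta}(\xi-\delta u)\,du+o(1)=V+\frac{\xi^2}{2\delta}+o(1).
\]

Conversely, suppose that $\cL$ and the bounds of Lemma~\ref{lem:local}(ii) hold, $\tau>\hat N$, and $y_1+\eps\le\xi/\delta\le y_2-\eps$. At the first index of $\cW$ the walk exceeds $c/\sqrt s$. It is therefore positive between $\hat N$ and that index, and then $\cL$ places $d(\tau)$ in $[y_1,y_2]$.

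By \eqref{eq:tilt} and \eqref{eq:conc}, the quantity in (i) thus lies, up to $o(1)$, between the two numbers $s^{-1/2}\Q[g_\pm(V,\xi);\tau>\hat N]$, where
\[
g_\pm(u,\xi)=e^{-u}\,1\Bigl\{u>-\frac{\xi^2}{2\delta}\mp\eps,\ \ y_1\mp\eps\le\frac\xi\delta\le y_2\pm\eps\Bigr\}.
\]
These are test functions. Apply Lemma~\ref{lem:local}(i) and let $\eps\downarrow0$.

(ii) Use $\Q=\Q_{t,h}$ with $t=\gamma/h=s-s^{3/2}(y/\gamma+o(1))$. By \eqref{eq:means} and \eqref{eq:id},
\[
\Gamma(t,h)-ta+sa+\frac Ks\to\frac{wy}\gamma-\frac{Ky^2}{\gamma^2},\qquad
t^{3/2}(a-\Q B_h)\to w-\frac{2Ky}\gamma .
\]
Since $\Q S_{h-1}=O(1)$, the event $\{\tau\ge h\}$ is contained in $\{\tau>\hat h,\ \xi>-\eps\}$. Under the bounds of Lemma~\ref{lem:local}(ii) it contains $\{\tau>\hat h,\ \xi>\eps\}$. Apply Lemma~\ref{lem:local}(i) again.

Finally, both lower bounds were obtained on events where $\max_k|sS_k-\psi(sk)|=o(1)$. This follows from Lemma~\ref{lem:local}(ii) and, for $N\le k<\tau$ in (i), from $\cL$.
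\end{proof}

Cycles of other lengths will be controlled by the following estimate. For each $c>0$,
\begin{equation}\label{eq:sum}
\lim_{R\to\infty}\limsup_{s\to0}\ \frac1{\sqrt s}\sum_{\ell\ge1:\,|d(\ell)|>R}\frac{1+|d(\ell)|}\ell\,
\exp\Bigl(-c\frac{(\ell-\gamma/s)^2}\ell\Bigr)=0 .
\end{equation}
Indeed, the terms with $\ell<\gamma/(2s)$ are exponentially small in $1/s$. For the others, $1/\ell\le2s/\gamma$ and $(\ell-\gamma/s)^2/\ell\ge c'\min(d(\ell)^2,|d(\ell)|)$, while the points $d(\ell)$ have spacing $\sqrt s$.

\subsection{The remaining cycles}

This subsection uses only Assumption~\ref{ass:light}. Let $Z_k(\zeta;r,b)$ be the expectation of $e^{\zeta Y_k}$ on the event that every cycle of $W_0,\dots,W_k$ has length at most $r$ and area at most $b$. Define $Z_k^0$ in the same way, with the added condition $W_k=0$. Put $\chi(\zeta)=v\zeta^2/2+\kappa\zeta^3/6$.

\begin{lemma}\label{lem:short}
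Fix $R$. As $n\to\infty$,
\[
Z_k(\zeta;r,b)=e^{k\chi(\zeta)}(1+o(1)),\qquad Z^0_k(\zeta;r,b)=e^{k\chi(\zeta)}(\pi_k+o(1)),
\]
uniformly over $0\le k\le n$, $r\ge\log^2n$, $b\in\{r^3,\infty\}$, and complex $\zeta$ with $|\zeta|\le Rn^{-1/3}$ and $\operatorname{Re}\zeta\le\gamma/r$.
\end{lemma}

\begin{proof}
The numbers $i(\gamma/\ell+\gamma/\ell^2)$ with $0<i<\ell$ lie in $[0,\gamma]$, where $\Lambda\le0$. For large $\ell$ a positive fraction of them lie in $[\gamma/4,3\gamma/4]$. So $\E\exp((\gamma/\ell+\gamma/\ell^2)B_\ell)\le Ce^{-c\ell}$. Since $B_\ell\ge0$ on $\{\tau\ge\ell\}$,
\begin{equation}\label{eq:basic}
\E\bigl[B_\ell^{\,i}\,e^{\gamma B_\ell/\ell};\tau\ge\ell\bigr]\le C_i\,\ell^{2i}e^{-c\ell}\quad(i\ge0),
\qquad \Prob(\mathcal G^c)\le Ce^{-cr},
\end{equation}
where $\mathcal G=\{\tau\le r,\ B_\tau\le b\}$.

By regeneration, $\sum_kZ_k^0w^k=1/(1-f(w))$ and $\sum_kZ_kw^k=g(w)/(1-f(w))$, where
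\[
f(w)=\E[e^{\zeta Y_\tau}w^\tau;\mathcal G],\qquad
g(w)=\sum_{1\le\ell\le r}\E[e^{\zeta Y_{\ell-1}};\tau\ge\ell,\ B_\ell\le b]\,w^{\ell-1}.
\]
By \eqref{eq:basic} and the Cauchy--Schwarz inequality, on a fixed disc $|w|\le R_0$ with $R_0>1$ these functions differ by $O(|\zeta|+e^{-cr})$ from $f_0(w)=\E w^\tau$ and $g_0(w)=(1-f_0(w))/(1-w)$. As $\Prob\{\tau=1\}>0$, we may choose $R_0$ so that the only zero of $1-f_0$ in the disc is the simple zero at $1$. By Rouch\'e's theorem, $1-f$ has exactly one zero $e^{-\vartheta}$ there, and $\vartheta=O(|\zeta|+e^{-cr})$.

Apply the residue theorem on $|w|=R_0$ to both $f$ and $f_0$. This gives
\[
Z_k^0=e^{k\vartheta}(\pi_\infty+o(1))+(\pi_k-\pi_\infty)+o(R_0^{-k}),\qquad \pi_k-\pi_\infty=O(R_0^{-k}).
\]
So $Z^0_k=e^{k\vartheta}(\pi_k+o(1))$ uniformly in $k$. In the same way $Z_k=e^{k\vartheta}(1+o(1))$.

It remains to compute $\vartheta$. With $U=\zeta Y_\tau-\vartheta\tau$ we have $\E[e^U;\mathcal G]=1$. Taylor's theorem and \eqref{eq:basic} give
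\[
\E[U+U^2/2+U^3/6]=O(|\zeta|^4+e^{-cr}).
\]
Since $\E Y_\tau=0$, it follows first that $\vartheta=O(|\zeta|^2+e^{-cr})$, and then that
\[
\vartheta\,\E\tau=\tfrac12\zeta^2\E Y_\tau^2-\zeta\vartheta\,\E[\tau Y_\tau]+\tfrac16\zeta^3\E Y_\tau^3+O(|\zeta|^4+e^{-cr}).
\]
Hence $\vartheta=\chi(\zeta)+O(|\zeta|^4+e^{-cr})=\chi(\zeta)+o(1/n)$.
\end{proof}

\begin{lemma}\label{lem:cramer}
If $0\le x=O(n^{2/3})$, $r\ge\log^2n$ and $rx/(nv)\le\gamma$, then $\Prob\{Y_n>x,\ M_n\le r\}\sim G_n(x)$.
\end{lemma}

\begin{proof}
Let $b_n=x/\sqrt{nv}$. If $b_n$ is bounded, use Lemma~\ref{lem:short} with $\zeta=i\omega/\sqrt{nv}$. Suppose then that $b_n\to\infty$. Put $t=x/(nv)$ and $V_n=t(Y_n-x)$. Let $\tilde\E$ be expectation under the probability with density proportional to $e^{tY_n}1\{M_n\le r\}$. Since $nt^3=O(1)$, Lemma~\ref{lem:short} gives
\[
\tilde\E e^{i\omega V_n}=(1+o(1))\exp\bigl(-b_n^2\omega^2/2+O(|\omega|)\bigr)
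\]
uniformly for bounded $\omega$. Lemma~\ref{lem:smooth}, with an independent standard normal $\xi_n$, yields $\tilde\E[e^{-V_n};V_n>0]\sim1/(b_n\sqrt{2\pi})$. Multiply by $e^{-tx}Z_n(t;r,\infty)\sim e^{-tx+n\chi(t)}$.
\end{proof}

Call a cycle \emph{short} if its length is at most $\log^2n$ and its area is at most $\log^6n$. Put
\[
\Psi(t)=tx+\frac Kt-\frac{nvt^2}2 .
\]

\begin{lemma}\label{lem:longest}
Fix $R$ and let $0<t\le Rn^{-1/3}$. For large $n$ and all $x$:
\begin{enumerate}
\item $\Prob\{Y_n>x,\ M_n\le\gamma/t\}\le Ce^{-\Psi(t)+K/t}$.
\item If $\ell=\gamma/t$ is an integer and $\ell\le n+1$, then
\[
\Prob\{Y_n>x,\ M_n=\ell\}\le C\Bigl(\frac{n+1-\ell}\ell+\frac1{\sqrt\ell}\Bigr)e^{-\Psi(t)} .
\]
\item In (ii), $C$ may be replaced by $o(1)$, uniformly, if we also require that at least two cycles are not short.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Chernoff's bound and Lemma~\ref{lem:short}. For (ii), suppose that a cycle of length $\ell$ starts at $j$, and let $k=(n-j-\ell)^+$. Then
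\begin{equation}\label{eq:decomp}
Y_n=Y_j+B_\ell+Y'_k-m(n-j-k),\qquad n-j-k\in\{\ell-1,\ell\}.
\end{equation}
Here $B_\ell$ is the area of that cycle, and $Y'$ is computed from an independent copy $W'$ of the RRW that generates the path after it. Condition on the first and last pieces, and apply \eqref{eq:closed} under $\Q_{t,\ell}$. Each of the $n+1-\ell$ closed positions contributes at most
\[
C\ell^{-1}e^{-tx-K/t}Z_j^0(t;\ell,\infty)Z_k(t;\ell,\infty)\le C\ell^{-1}e^{-\Psi(t)}.
\]
For the open position, \eqref{eq:open} gives the same bound with $\ell^{-1/2}$ in place of $\ell^{-1}$.

For (iii), subtract from $Z^0_jZ_k$ the same product with the constraints $(\log^2n,\log^6n)$. By Lemma~\ref{lem:short} the difference is $o(e^{(j+k)\chi(t)})$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemma~\ref{lem:cramer} applies with $r=\min(\gamma nv/x,\,n+1)$. If $r<\ell\le n+1$, then $t=\gamma/\ell$ lies in $[0,x/(nv)]$, and on this interval $t(x-nvt)^2\le4x^3/(27nv)$. Therefore
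\[
\Psi(t)-\frac{x^2}{2nv}=\frac Kt-\frac{(x-nvt)^2}{2nv}\ge\frac Kt\Bigl(1-\Bigl(\frac x{x_n^*}\Bigr)^3\Bigr)\ge cn^{1/3}.
\]
Since $G_n(x)\ge cn^{-1/6}e^{-x^2/(2nv)}$, Lemma~\ref{lem:longest}(ii) shows that $\{M_n>r\}$ contributes $o(G_n(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Take $s,\alpha,y_n$ from \eqref{eq:s}. Then $s=O(n^{-1/3})$. Also $y_n$ is bounded below, because $K/s^2\le x$. We may assume that $\alpha\to\alpha_\infty\le1/4$ and $y_n\to y_\infty\in(-\infty,\infty]$. If $y_\infty<\infty$, then $s$ is of order $1/n$ and $\alpha_\infty=0$. By \eqref{eq:s} and \eqref{eq:id},
\begin{equation}\label{eq:Psi}
\Psi(s)=(2+\alpha)\frac Ks,\qquad \Psi(us)-\Psi(s)=\frac Ks(u-1)^2\Bigl(\frac1u-\alpha\Bigr).
\end{equation}
In particular $E_n(x)$ is of order $(1+|y_n|)e^{-\Psi(s)}$.

\emph{Step 1: locating the longest cycle.} In case (ii) put $t_*=x/(nv)=(3+o(1))s$. By Lemma~\ref{lem:cramer}, the event $\{M_n\le\gamma/t_*\}$ contributes $(1+o(1))G_n(x)$. In case (iii) put $t_*=3s$. By Lemma~\ref{lem:longest}(i) and \eqref{eq:Psi}, that event contributes at most
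\[
C\exp\bigl(-\Psi(s)-(1-4\alpha)K/s\bigr)=o(E_n(x)).
\]

If $\ell>\gamma/t_*$, then $u=\gamma/(s\ell)$ satisfies $\alpha u\le3/4+o(1)$. So \eqref{eq:Psi} gives $\Psi(\gamma/\ell)-\Psi(s)\ge c(\ell-\gamma/s)^2/\ell$, and Lemma~\ref{lem:longest}(ii) yields
\begin{equation}\label{eq:each}
\Prob\{Y_n>x,\ M_n=\ell\}\le C(1+|y_n|)\,e^{-\Psi(s)}\,\frac{1+|d(\ell)|}{\ell\sqrt s}\,e^{-c(\ell-\gamma/s)^2/\ell}.
\end{equation}
Let $\cW=\{\ell:|d(\ell)|\le R\}$. Let $\cE_j$ be the event that a cycle with length in $\cW$ starts at $j$ and all other cycles are short. These events are disjoint. By \eqref{eq:each}, \eqref{eq:sum} and Lemma~\ref{lem:longest}(iii),
\begin{equation}\label{eq:reduce}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{E_n(x)}
\Bigl|\Prob\{Y_n>x,\ M_n>\gamma/t_*\}-\sum_j\Prob\{\cE_j,\ Y_n>x\}\Bigr|=0 .
\end{equation}

\emph{Step 2: one starting time.} Fix $R$. Given $j$, put $h=n+1-j$ and
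\[
r_h(a)=\Prob\{B_{\tau\wedge h}>a,\ \tau\wedge h\in\cW\}.
\]
In \eqref{eq:decomp} the cycle has length $\ell=\tau\wedge h$, so $k$ is random. Let $k_-\le k_+$ be the extreme values of $(n-j-\ell)^+$ over $\ell\in\cW$. While the cycles of $W'$ are short, its values are at most $\log^6n$. Replacing $k$ by $k_\pm$ then changes $Y'_k$ by $O(s^{-1/2}\log^6n)=o(1/s)$. Moreover, the event that all cycles of $W'_0,\dots,W'_k$ are short decreases with $k$. So for some deterministic $\eps_n\to0$, the probability $\Prob\{\cE_j,Y_n>x\}$ lies between the two numbers
\begin{equation}\label{eq:sandwich}
\E\bigl[r_h\bigl(x-U_\pm+(m\gamma\pm\eps_n)/s\bigr);\ \mathcal S_\pm\bigr].
\end{equation}
Here $U_\pm=Y_j+Y'_{k_\pm}$, and $\mathcal S_\pm$ is the event that $W_j=0$ and all cycles of $W_0,\dots,W_j$ and of $W'_0,\dots,W'_{k_\pm}$ are short.

Fix either sign and drop it from the notation. Since $n-j-k=O(1/s)$, Lemma~\ref{lem:short} gives
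\[
\E[e^{sU};\mathcal S]=(\pi_j+o(1))e^{n\chi(s)} .
\]
Let $\tilde\E$ be expectation under the probability with density proportional to $e^{sU}1_{\mathcal S}$. The same lemma gives, for every real $\omega$,
\begin{equation}\label{eq:mgf}
\tilde\E\exp\bigl(\omega s^{3/2}(U-nvs)\bigr)=\exp\bigl(\tfrac12nvs^3\omega^2+o(1)\bigr)\to e^{K\alpha_\infty\omega^2}.
\end{equation}
Let $a$ be the argument of $r_h$ in \eqref{eq:sandwich}. By \eqref{eq:s},
\[
w_n:=s^{3/2}(a-K/s^2)=s^{3/2}(nvs-U)+o(1).
\]
So under $\tilde\E$ the variable $w_n$ converges in law to a centred normal variable $\mathsf w$ of variance $2K\alpha_\infty$. With $\Theta_n=\exp(-\Psi(s)+n\kappa s^3/6-m\gamma)$, the expression \eqref{eq:sandwich} equals
\[
(\pi_j+o(1))\,\sqrt s\,\Theta_n\,\tilde\E\bigl[s^{-1/2}e^{sa+K/s}r_h(a)\bigr].
\]

By \eqref{eq:open}, \eqref{eq:closed} and \eqref{eq:window}, the integrand is at most $C_Re^{C_R|w_n|}$. It is therefore uniformly integrable, by \eqref{eq:mgf}. Suppose that $d(h)\to y\in(-R,\infty]$ with $y\ne R$. Along any sequence of values $w_n\to w$, Proposition~\ref{prop:cycle} shows that the integrand tends to
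\[
f_R(w,y)=f^{\rm c}(w;-R,y\wedge R)+1\{y<R\}\,f^{\rm o}(w;y).
\]
Thus $\Prob\{\cE_j,Y_n>x\}/(\sqrt s\,\Theta_n)$ is bounded uniformly in $j$, it vanishes if $d(h)<-R$, and
\begin{equation}\label{eq:onej}
\frac{\Prob\{\cE_j,\ Y_n>x\}}{\sqrt s\,\Theta_n}\to\pi_\infty\E f_R(\mathsf w,y)
\quad\text{when }j\to\infty\text{ and }d(h)\to y .
\end{equation}

\emph{Step 3: summation.} As $j$ increases from $0$, the points $d(h)$ decrease from $y_n+\sqrt s$ in steps of $\sqrt s$. If $y_\infty<\infty$, then $\mathsf w=0$, and for large $R$ bounded convergence gives
\[
\frac1{\Theta_n}\sum_j\Prob\{\cE_j,\ Y_n>x\}\to\pi_\infty\int_{-R}^{y_\infty}f_R(0,y)\,dy .
\]
By \eqref{eq:gauss}, this increases to $\pi_\infty c_*H(y_\infty)$ as $R\to\infty$. If $y_\infty=\infty$, the left side is asymptotic to $\pi_\infty y_n\E f_R(\mathsf w,\infty)$. By \eqref{eq:gauss} again, $\E f_R(\mathsf w,\infty)$ increases to
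\[
c_*\E e^{\mathsf w^2/(4K)}=c_*(1-\alpha_\infty)^{-1/2}.
\]
In both cases \eqref{eq:reduce} shows that $\Prob\{Y_n>x,\ M_n>\gamma/t_*\}\sim E_n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Now put $a=x+nm=zn^2$, $s=\lambda/n$ and $\Delta=\Lambda(\lambda)$, and fix $\bar\theta\in(\limsup\lambda,\thu)$. The three quantities $\Delta$, $\lambda-\gamma$ and $z-z^*$ are of the same order, so $\Delta\sqrt n\to\infty$. The function $q_\lambda$ is positive and continuous on $[\gamma,\bar\theta]$, since $\Prob_\lambda\{S_k\le0\}\le\Prob_\gamma\{S_k\le0\}$ decays exponentially. Hence $F_n(x)$ is of order $e^{-nJ(z)}/(\Delta\sqrt n)$, and $nJ(z)=sa-L(\lambda)/s$.

Call a cycle \emph{long} if its length exceeds $\gamma/s$. By Lemma~\ref{lem:short},
\begin{equation}\label{eq:between}
\E[e^{sA_k};M_k\le\gamma/s]\le C\qquad(k\le n).
\end{equation}

\emph{No long cycle.} For $s\le t\le3s$ we have $\Psi(t)=ta+K/t+O(1)$, and $s^2a-K\ge c\Delta$. By Lemma~\ref{lem:longest}(i), the event $\{M_n\le\gamma/(3s)\}$ contributes at most $Ce^{-3sa}\le Ce^{-sa-2K/s}$. For $\ell=\gamma/s-i\in(\gamma/(3s),\gamma/s]$, Lemma~\ref{lem:longest}(ii) and \eqref{eq:id} bound the contribution of $\{M_n=\ell\}$ by
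\[
C(\Delta+i/n)\,e^{-sa-K/s-c\Delta i}.
\]
The total is at most $Ce^{-sa-K/s}$. As $L(\lambda)+K\ge c\Delta^2$, this is at most $Ce^{-nJ(z)-cn\Delta^2}=o(F_n(x))$.

\emph{Several long cycles.} The number $i$ of long cycles is bounded, so there are at most $n^C$ choices for their positions and lengths $\ell_1,\dots,\ell_i$. On $[\gamma,\bar\theta]$ the function $L+K$ equals $\int_0^\theta\Lambda^+$, which is increasing and superadditive. So
\[
\sum_{l\le i}L(s\ell_l)\le L(s(n+1))-(i-1)K .
\]
Chernoff's bound and \eqref{eq:between} therefore give
\begin{equation}\label{eq:many}
\Prob\{A_n>a,\ \text{exactly $i$ long cycles}\}\le n^C\exp\bigl(-sa+L(\lambda)/s-(i-1)K/s\bigr)
\end{equation}
for $i\ge1$. When $i\ge2$ this is $o(F_n(x))$.

\emph{One long cycle.} Let its length be $\ell=n+1-j$. Since $\Lambda(\theta)\ge\mu(\theta-\gamma)$,
\[
\Gamma(s,\ell)=\Gamma(s,n+1)-\sum_{i=\ell}^n\Lambda(si)\le L(\lambda)/s+C-c\Delta j .
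\]
A closed cycle of this length has $j$ possible positions. By \eqref{eq:closed} and \eqref{eq:between}, closed cycles contribute at most
\[
C\sum_jjn^{-1}e^{-nJ(z)-c\Delta j}\le\frac{Ce^{-nJ(z)}}{n\Delta^2}=o(F_n(x)).
\]
An open cycle of this length starts at $j$. By \eqref{eq:open} it contributes at most $Cn^{-1/2}e^{-nJ(z)-c\Delta j}$, so the values $j>R/\Delta$ contribute at most $Ce^{-cR}F_n(x)$.

There remain the values $j\le R/\Delta=o(\sqrt n)$. By \eqref{eq:tilt}, with $\Q=\Q_{s,\ell}$, the contribution of such a $j$ is
\begin{equation}\label{eq:lastj}
e^{\Gamma(s,\ell)-sa}\,\E\bigl[e^{sA_j}\varphi(A_j);W_j=0\bigr],\qquad
\varphi(b)=\Q[e^{-V};V>0,\ \tau\ge\ell],
\end{equation}
where $V=s(B_\ell+b-a)$. Uniformly in these $j$, \eqref{eq:means} gives
\[
\Gamma(s,\ell)-sa=-nJ(z)+\tfrac12\Delta-j\Delta+o(1),\qquad
\Q B_\ell=a+o(n^{3/2}),\qquad \sqrt s\,\Q S_{\ell-1}\to\infty .
\]
So for any $R'$, under the bounds of Lemma~\ref{lem:local}(ii), the event $\{\tau\ge\ell\}$ contains $\{\tau>\hat\ell,\ \xi>-R'\}$. It is also contained in $\{\tau>\hat\ell\}$. Lemma~\ref{lem:local}(i) with $w=0$ now gives, uniformly for $0\le b\le1/s$,
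\[
\varphi(b)\sim q_\lambda\sqrt{\frac s{2\pi\lambda^3\Xi''(\lambda)}},
\]
because $\int_0^\lambda u^2\Lambda''(u)\,du=\lambda^3\Xi''(\lambda)$. For all $b$ we have $\varphi(b)\le C\sqrt s$, by \eqref{eq:conc}. Finally, $e^{sA_j}\ge1$ and $\E e^{sA_j}\to1$ by Lemma~\ref{lem:short}, so $e^{sA_j}\to1$ in $L^1$. Hence \eqref{eq:lastj} is asymptotic to the $j$th term of $F_n(x)$, uniformly in $j\le R/\Delta$. Sum over $j$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $x\ge cn$ and $s_0=\sqrt{K/x}=s(1+2\alpha)^{-1/2}$. Then $ns^3\to0$, and \eqref{eq:Psi} gives $\Psi(s_0)-\Psi(s)=O(\alpha^2/s)=O(n^2s^5)\to0$. Hence
\[
\Psi(s)=2\sqrt{Kx}-\frac{nvK}{2x}+o(1).
\]
Parts (i) and (ii) follow from Theorem~\ref{thm:main} with $x=\eps n$ and $x=zn^2-nm$.

For (iii), take $s=\sqrt{K/a}$. By \eqref{eq:closed} and \eqref{eq:id}, and by Chernoff's bound for bounded $\ell$,
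\[
\Prob\{B_\tau>a,\ \tau=\ell\}\le\frac C\ell\exp\Bigl(-2\sqrt{Ka}-\frac{K(\ell-\gamma/s)^2}{\gamma\ell}\Bigr).
\]
Use \eqref{eq:sum} for $|d(\tau)|>R$, and Proposition~\ref{prop:cycle}(i) with $w=0$ for $|d(\tau)|\le R$. Then let $R\to\infty$ in \eqref{eq:gauss}.
\end{proof}

\section{Most likely RRW paths to an over-estimate}\label{sec:paths}

Write $\Prob^*=\Prob\{\,\cdot\mid Y_n>x\}$. With $s$ as in \eqref{eq:s}, let $\mathcal R_\eps$ be the event that exactly one cycle is longer than $\log^2n$ and that its starting time $T_0$ satisfies
\[
\max_{0\le k\le n}\bigl|sW_k-\psi(s(k-T_0))\bigr|\le\eps .
\]

\begin{theorem}\label{thm:paths}
Under Assumptions~\ref{ass:light} and~\ref{ass:CL}, the following hold for every $\eps>0$ in the corresponding cases of Theorem~\ref{thm:main}.
\begin{enumerate}
\item $\Prob^*\{M_n\le\log^2n\}\to1$.
\item $\Prob^*\{M_n\le\log^2n\}=G_n/(G_n+E_n)+o(1)$ and $\Prob^*(\mathcal R_\eps)=E_n/(G_n+E_n)+o(1)$.
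\item $\Prob^*(\mathcal R_\eps)\to1$. If $(z^*n^2-x)/n^{3/2}\to\infty$, then $T_0/(n-\gamma/s)$ converges in law to the uniform distribution on $[0,1]$.
\item In $\Prob^*$-probability,
\[
\max_{0\le k\le n}\Bigl|\frac{W_k}n-\frac{\Lambda(\lambda)-\Lambda(\lambda(1-k/n))}\lambda\Bigr|\to0 .
\]
The law of the last zero of $W_0,\dots,W_n$ is within $o(1)$, in total variation, of the law with weights proportional to $\pi_je^{-j\Lambda(\lambda)}$.
\end{enumerate}
\end{theorem}

The arches in (iii) and (iv) are those of \cite{DM10,DM14}. The theorem adds their location and extends them down to the scale $n^{2/3}$. By \eqref{eq:s}, the arch in (iii) carries the fraction $1/(1+2\alpha)$ of the excess $x$. Thus when it first appears it already carries two thirds of the error.

\begin{proof}
In cases (i) and (ii), Lemma~\ref{lem:cramer} with $r=\log^2n$ gives the claims about $M_n$.

In cases (ii) and (iii), repeat Steps 2 and 3 with $r_h$ restricted to walks satisfying $|sS_k-\psi(sk)|\le\eps$ for $k<\tau\wedge h$. By the last assertion of Proposition~\ref{prop:cycle}, the limits do not change. On $\cE_j$, outside the cycle starting at $j$, both $sW_k\le s\log^6n$ and $\psi(s(k-j))$ are uniformly small. So
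\[
\Prob\{\mathcal R_\eps,\ Y_n>x\}\ge(1-o(1))E_n(x).
\]
As $\mathcal R_\eps$ is disjoint from $\{M_n\le\log^2n\}$, the claims about $\mathcal R_\eps$ follow from Theorem~\ref{thm:main}.

The extra condition in (iii) implies $y_n\to\infty$. Then the limit in \eqref{eq:onej} is the same for all $j$ in $[\eps(n-\gamma/s),(1-\eps)(n-\gamma/s)]$, and the remaining terms are uniformly bounded. Together with \eqref{eq:reduce}, this gives the uniform law.

In case (iv), the terms \eqref{eq:lastj} give the law of the last zero. Their asymptotics were obtained on the event where $sA_j$ is small and the bounds of Lemma~\ref{lem:local}(ii) hold. Since $sj\to0$, those bounds give the stated path.
\end{proof}

\section{General light-tailed increments}\label{sec:general}

We now drop Assumption~\ref{ass:CL}. We also allow levels beyond $\bar z$, where $J$ is affine.

\begin{theorem}\label{thm:general}
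The following hold under Assumption~\ref{ass:light}.
\begin{enumerate}
\item If $x/\sqrt n\to\infty$ and $\limsup x/n^2<\frac12\esssup X$, then, with $s$ and $\alpha$ as in \eqref{eq:s},
\[
-\log\Prob\{Y_n>x\}\sim
\begin{cases}
x^2/(2nv),&x\le x_n^*,\\
(2+\alpha)K/s,&x_n^*\le x\le z^*n^2,\\
nJ(x/n^2),&x\ge z^*n^2 .
\end{cases}
\]
\item If Assumption~\ref{ass:CL} fails, then $\Prob\{\barW_n>m+\eps\}=o\bigl(n^{3/4}e^{-2\sqrt{K\eps n}}\bigr)$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Thus the Cram\'er--Lundberg condition is necessary and sufficient for the order of magnitude in Corollary~\ref{cor:main}(i).

\begin{proof}
(i) The case $\limsup x/x_n^*<1$ is Theorem~\ref{thm:main}(i). Note also that $x^2/(2nv)\sim\Psi(s)$ when $x/x_n^*\to1$.

\emph{Upper bounds.} The estimates in Step 1, up to and including \eqref{eq:each}, use only Assumption~\ref{ass:light}. They give the upper bound in the remaining cases with $x\le z^*n^2$. Suppose that $x\ge z^*n^2$ and $x/n^2\to z$. Fix $\lambda$ equal to $\gamma$ or in $(\gamma,\thu)$, and put $s=\lambda/(n+1)$ and $a=x+nm$. Lemma~\ref{lem:longest} and \eqref{eq:id} bound the contribution of $\{M_n\le\gamma/s\}$ by $n^Ce^{-sa-K/s}$. The rest is empty if $\lambda=\gamma$, and is otherwise bounded as in \eqref{eq:many}. Since $-K\le L(\lambda)$, the total is at most $\exp(-n(\lambda z-\Xi(\lambda))+o(n))$. Optimize over $\lambda$.

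\emph{Lower bounds.} We first show that if $z_N\to z\in[z^*,\frac12\esssup X)$, then
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}N^{-1}\log\Prob\{B_{N+1}>z_NN^2\}\ge-J(z).
\end{equation}
The interval contains $z^*$, because $z^*=\Xi'(\gamma)$ when $X$ is bounded above. Replace $X$ by $X\wedge b$ with $b$ large, which can only decrease $B_{N+1}$, and let $\Xi_b$ be the corresponding function. Choose $\lambda$ with $\Xi_b'(\lambda)$ slightly above $z$. Under $\Q_{\lambda/N,N+1}$ we have $B_{N+1}/N^2\to\Xi_b'(\lambda)$ in probability, by \eqref{eq:means} and \eqref{eq:lind}. So \eqref{eq:tilt} bounds the left side of \eqref{eq:lower} from below by $-J_b$, where $J_b=\sup_{\lambda\ge0}\{\lambda z-\Xi_b(\lambda)\}$.

As $b\to\infty$, $\Xi_b$ increases to $\Xi$. The sets $\{\lambda\ge0:\lambda z-\Xi_b(\lambda)\ge\inf_{b'}J_{b'}\}$ are non-empty, compact and decreasing, so they have a common point. Hence $\inf_bJ_b\le\sup_{\lambda\ge0}\{\lambda z-\Xi(\lambda)\}$. This supremum is $J(z)$, because $\Xi'\le z^*$ on $(0,\gamma)$. This proves \eqref{eq:lower}.

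For $x\ge z^*n^2$, use \eqref{eq:lower} and $A_n\ge B_{n+1}$. For $x_n^*\le x\le z^*n^2$, take $N=\lfloor\gamma/s\rfloor\le n$ and note that $NJ(z^*)\sim2K/s$. If $x/n\to\infty$, then $\alpha\to0$ and $x+nm\sim z^*N^2$, so $A_n\ge B_{N+1}$ suffices. If $x=O(n)$, treat the last $N$ increments separately to get
\[
\Prob\{Y_n>x\}\ge\Prob\{Y_{n-N}>nvs\}\,\Prob\{B_{N+1}>K/s^2+mN\}.
\]
Here $N=o(n)$ and $nvs\le x_n^*/3$. By Theorem~\ref{thm:main}(i) the first factor is $\exp(-(\alpha+o(1))K/s)$, and by \eqref{eq:lower} the second is at least $\exp(-(2+o(1))K/s)$. The case $x\le x_n^*$ with $x/x_n^*\to1$ follows by monotonicity.

(ii) For $x=\eps n$ we have $\Psi(s)=2\sqrt{K\eps n}+O(1)$, and $y_n$ is of order $n^{3/4}$. By Step 1 and \eqref{eq:sum}, only $M_n\in\cW$ need be considered. Open cycles with these lengths contribute $O(e^{-\Psi(s)})$. So, by the proof of Lemma~\ref{lem:longest}(ii), it suffices to show that for $t=\gamma/\ell\to0$,
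\begin{equation}\label{eq:improved}
\Prob\{B_\ell>a,\ \tau=\ell\}=o(t)\,e^{\Gamma(t,\ell)-ta}\quad\text{uniformly in }a .
\end{equation}

Suppose first that $\Lambda'(\gamma-)=\infty$. In \eqref{eq:double}, enlarge the block to $\{k:\eta/3\le\theta_k\le\gamma-\eps'\}$ and rescale both variables by $\sqrt t$. The integrand is dominated by Lemma~\ref{lem:block}(i), and the central limit theorem gives its limit. So $1/t$ times the integral converges to a fixed multiple of
\[
\iint\exp\Bigl(-\frac12\int_{\eta/3}^{\gamma-\eps'}(\omega_1u+\omega_2)^2\Lambda''(u)\,du\Bigr)d\omega_1\,d\omega_2 .
\]
As $\eps'\downarrow0$ the integrand decreases to zero off the line $\omega_1\gamma+\omega_2=0$. This proves \eqref{eq:improved}.

Otherwise $\Lambda'$ is bounded on $(0,\gamma)$ and $\Lambda(\gamma)<0$. Then $\Q S_{\ell-1}\le-c/t$ by \eqref{eq:means}. For $S_{\ell-1}$ to be positive, either the sum over the block or the sum of the other increments must exceed its mean by $c/(2t)$. The first event has $\Q$-probability $O(t^2)$, by a fourth moment bound, and we apply \eqref{eq:tilt} to it. The second avoids the block, is independent of $X_\ell$, and has $\Q$-probability $O(t)$ by \eqref{eq:lind}. We apply \eqref{eq:closed} to it. Again \eqref{eq:improved} follows.
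\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{Gaussian increments.}
If $X$ has mean $-\delta$ and variance $\sigma^2$, then
\[
\gamma=\frac{2\delta}{\sigma^2},\qquad \mu=\delta,\qquad K=\frac{2\delta^3}{3\sigma^4},\qquad
z^*=\frac\delta6,\qquad \beta=\frac\delta2,\qquad \bar z=\infty .
\]
For $z\ge\delta/6$ we have $J(z)=3(z+\delta/2)^2/(2\sigma^2)$, in agreement with \cite[Proposition 2]{DM10}. The factor that multiplies $e^{-nJ(z)}$ has order $n^{1/2}$, $1$ or $n^{-1/2}$ according as $z$ is below, at or above $\delta/6$.

\paragraph{M/M/1 queue-lengths.}
In the setting of Proposition~\ref{prop:MM1},
\[
\gamma=\log(1/\rho),\qquad \pi_\infty=1-\rho,\qquad \delta=\mu=q_\gamma=\frac{1-\rho}{1+\rho}.
\]
The stationary law is geometric, and $h(w)=(w^2+w)/(2\delta)$ solves Poisson's equation for the function $w-m$. In steady state, therefore,
\[
v=2\operatorname{Cov}(h(W),W)-\operatorname{Var}W=m(1+m)\bigl(2(1+2m)^2-1\bigr).
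\]
This is the stated value, so Proposition~\ref{prop:MM1} is a case of Corollary~\ref{cor:main}(i).

\paragraph{D/M/1 waiting times.}
With unit inter-arrival times and service rate $2$, we have $\Lambda(\theta)=-\theta-\log(1-\theta/2)$ and
\[
\Xi'(\lambda)=-\frac12-\frac1\lambda-\frac2{\lambda^2}\log\Bigl(1-\frac\lambda2\Bigr).
\]
This diverges as $\lambda\uparrow2$. So $\bar z=\infty$, and by Theorem~\ref{thm:paths} the limiting path is continuous for every $z$. In \cite[Section 4.2]{DM10} an initial jump is reported on numerical grounds for $z$ above about $1.67$. At that level $\lambda\approx1.99$ and the initial slope $\Lambda'(\lambda)$ is about $100$, which is hard to distinguish numerically from a jump.

\section{Discussion}

For i.i.d.\ increments satisfying the Cram\'er--Lundberg condition, Theorem~\ref{thm:main} gives the probability of an over-estimate at all levels $\barW_n>zn$ up to any fixed $z<\bar z$. When that condition fails, or when $z\ge\bar z$, we have proved only the statements of Theorem~\ref{thm:general}. There the required tilt reaches $\thu$, and we expect the prefactor to depend on finer properties of the tail of $X$. Independence is also used throughout. For the dependent increments admitted in \cite{DM10}, and for the nonlinear functions of $W_k$ treated in \cite{BGM,BBRZ}, exact asymptotics are not obtained here.

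\end{document}
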